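# HOCHBERG'S STEPUP PROCEDURE AND ITS GENERALIZATION FOR TWO-SIDED TESTS UNDER ARBITRARY CORRELATION

Claude

*Autonomous unpublished manuscript*

Control of the familywise error rate (FWER) by Hochberg's stepup procedure, and of the $k$-FWER by its generalization, is usually derived under positive dependence conditions that two-sided normal and $t$ tests generally fail to satisfy. These conditions are removed here in two ranges. There are absolute constants $\alpha^*>0$ and $n^*$ such that Hochberg's procedure at level $\alpha\le 1/2$ controls the FWER for two-sided normal or $t$ tests, under every correlation matrix, if either $\alpha\le\alpha^*$ or at least $n^*$ null hypotheses are true. The bound is $\alpha$ itself, with no remainder term. In particular, one interval of levels gives strong control for all numbers of tests, all correlations and all degrees of freedom. For normal tests the same is proved, with constants depending on $k$, for the $k$-FWER of the stepup procedure based on the Lehmann–Romano critical values. The constants are not evaluated.

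**1. Introduction.** Hochberg's [7] procedure uses the critical values of Holm's [9] procedure in a stepup manner. It rejects everything that Holm's does, and it is a standard tool in clinical trials [5]. Unlike Holm's, it is not valid under all forms of dependence. Its usual justification is Simes' [20] inequality, which holds under the MTP$_2$ condition [17] and under positive regression dependence [2]. Sarkar [18] generalized the procedure to control the $k$-FWER, the probability of at least $k$ false rejections. He also showed that the critical values of Lehmann and Romano [12] can be used in a stepup procedure, again assuming positive dependence.

For one-sided tests some such assumption is needed, since negative correlation can make the procedure liberal [8, 16]; see also [6]. For two-sided tests the position is different. The absolute values of a normal vector are MTP$_2$ only for special correlation matrices [11], and correlations between regression coefficients or contrasts have arbitrary signs. Yet no failure of Simes' inequality is known for these tests, and its validity is a long-standing open problem. The related conjecture on the false discovery rate has recently been disproved [4].

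The closest results are those of Zhang [23] and Wei [22], both for normal statistics. Zhang proved Simes' inequality for every correlation matrix at levels below a cutoff that depends on the dimension, and at level $0.05$ in dimension three. In growing dimension he proved it for sparse or block-diagonal matrices. Wei proved that Simes' test has size at most $e\alpha$ for all dimensions and matrices. Limits of the FWER under equicorrelation are studied in [3]. None of these results gives the bound $\alpha$ when both the dimension and the correlation matrix are unrestricted. We obtain such a bound for Hochberg's procedure and its generalization.

The statistics of the true null hypotheses are assumed to be $T_i=Z_i/S$. Here $(Z_i)$ is centered normal with an arbitrary, possibly singular, correlation matrix $(\rho_{ij})$, and $\nu S^2\sim\chi^2_\nu$ independently of it, with $1\le\nu\le\infty$. The normal case is $\nu=\infty$, $S=1$. Their $p$-values are $P_i=\Psi(|T_i|)$, where $\Psi(x)=Pr\{|T_i|\ge x\}$. Nothing is assumed about the $p$-values of the false null hypotheses. Let $P_{1:n}\le\cdots\le P_{n:n}$ be the ordered $p$-values and $H_{(1)},\ldots,H_{(n)}$ the corresponding hypotheses.

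THE GENERALIZED HOCHBERG'S PROCEDURE. Reject $H_{(i)}$ for $i\le\max\{j:P_{j:n}\le\alpha_{\max(j,k)}\}$, where

$$\alpha_j=\frac{k\alpha}{n-j+k},\qquad j=k,\ldots,n. \tag{1.1}$$

Hochberg's procedure is the case $k=1$. Our main results, Theorems 4.1 and 5.1, state that the error rate is at most $\alpha$ if $\alpha$ is small or the number of true null hypotheses is large. The thresholds do not depend on the correlations, and for $k=1$ they do not depend on $\nu$. The second alternative covers the conventional levels. We do not prove Simes' inequality itself, and the case of a conventional level with a moderate number of true null hypotheses remains open.

The proof compares two quantities: the part of $\alpha$ that the single-step procedure leaves unused, and the probability added by stepping up. Several tools are borrowed. Anderson's inequality is used as in Šidák [19] and Wei [22]. A rejection is shared equally among the rejected hypotheses as in [2]. Pairs of statistics are classified on the scale of Hüsler and Reiss [10]. Zhang [23] also uses this scale, argues along sequences of counterexamples, and compares triple exceedances with the most correlated pair. The main new ingredients are the comparisons of Sections 3 and 5, which are uniform in the dimension.

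Section 2 collects the distributional facts, and Section 3 bounds the size of the stepup test. Sections 4 and 5 treat $k=1$ and general $k$. Section 6 contains further remarks, including an answer to a question raised in [18]. Two technical lemmas are proved in the Appendix.

**2. Preliminaries.** Throughout, $0<\alpha\le1/2$ and $k$ is fixed.

2.1. *The size of the stepup test.* Suppose that $n_0$ null hypotheses are true and that $i\ge k$ of them are rejected. At most $n-n_0+i$ hypotheses are then rejected in all, so the $i$th smallest null $p$-value is at most $k\alpha/(n_0-i+k)$. The $k$-FWER is therefore at most that of the same procedure applied to the true null hypotheses alone [14, 18]. In all proofs we accordingly take $n=n_0\ge k$.

Put $a=\alpha_k=k\alpha/n$ and $N(t)=\#\{i:P_i\le t\}$. Let $R$ be the largest $j\ge k$ with $N(\alpha_j)\ge j$, and let $R=0$ if there is none. Then $N(\alpha_R)=R$ whenever $R>0$. We must bound the size $F=Pr\{R>0\}$. Since $EN(a)=k\alpha$,

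$$F=\alpha-V+G, \tag{2.1}$$

where

$$V=E[N(a)/k;\,N(a)<k]+E(N(a)/k-1)_+,\qquad G=Pr\{N(a)<k,\ R>k\}.$$

Thus $F\le\alpha$ if and only if $G\le V$. Note that $0\le V\le\alpha$ and

$$E[N(a);\,N(a)\ne k]\le k(k+1)V. \tag{2.2}$$

2.2. *Conditional distributions and related results.* Write $c(t)=\Psi^{-1}(t)$ and $c=c(\alpha)$. Jensen's inequality gives $\Psi\ge2\bar\Phi$, where $\bar\Phi=1-\Phi$, so $c\ge2/3$.

When an index $i$ is fixed, we change the signs of the other statistics so that $\rho_{ij}\ge0$. By symmetry, conditioning on $P_i=\Psi(x)$ amounts to conditioning on $T_i=x>0$. Under this condition we may write

$$T_j=\rho_{ij}x+s(x)\tau_j,\qquad s(x)^2=\frac{\nu+x^2}{\nu+1}. \tag{2.3}$$

The vector $\tau$ is centered multivariate $t$ with $\nu+1$ degrees of freedom, and its law does not depend on $x$. Each $\tau_j$ is $(1-\rho_{ij}^2)^{1/2}$ times a $t_{\nu+1}$ variable. For fixed $\tau$,

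$$\frac{dT_j}{dx}=\frac{\nu\rho_{ij}+xT_j}{\nu+x^2}. \tag{2.4}$$

If $\nu=\infty$, then $s=1$ and this derivative is $\rho_{ij}$.

LEMMA 2.1. *For $i\notin J$ and any $t$, $Pr\{\min_{j\in J}P_j\le t\mid P_i=p\}$ is nonincreasing in $p$.*

PROOF. The complementary event is $\{x/s(x)\}(\rho_{ij})_{j\in J}+\tau_J\in K/s(x)$, where $K$ is a centered cube. Both $x/s(x)$ and $s(x)$ are nondecreasing in $x$, and $\tau$ is a scale mixture of centered normal vectors. Anderson's inequality [1] states that $Pr\{\xi+uv\in K\}$ is nonincreasing in $u\ge0$ when $\xi$ is centered normal and $K$ is symmetric and convex. The lemma follows. $\square$

Define

$$q_{ij}=Pr\{P_j\le\alpha\mid P_i\le\alpha\},\qquad d_{ij}=1-q_{ij},\qquad d=\max_{i,j}d_{ij},\qquad \lambda_{ij}=c(1-\rho_{ij}^2)^{1/2}.$$

Lemma 2.1 gives $q_{ij}\ge\alpha$. The $d_{ij}$ satisfy the triangle inequality, because $2\alpha d_{ij}$ is the probability of the symmetric difference of $\{P_i\le\alpha\}$ and $\{P_j\le\alpha\}$.

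LEMMA 2.2. *Let $\nu>c^2$, $\rho_{ij}\ge0$ and $\lambda=\lambda_{ij}$. There are absolute constants $\kappa,C>0$ for which the following hold.*

(a) *$Pr\{P_j>\alpha\mid P_i=p\}\ge\kappa$ on an interval $(p_0,\alpha)$ of length at least $\alpha\min(\lambda,1)/25$. Hence $d_{ij}\ge\kappa\min(\lambda,1)/25$.*

(b) *$Pr\{P_j>\alpha\mid P_i=p\}\le Ck^2\lambda^2$ for $p\le k\alpha/(k+1)$.*

(c) *$q_{ij}\le C/\lambda^2$. If $\lambda\le L$, then $q_{ij}\ge\kappa_L$, where $\kappa_L>0$ depends only on $L$.*

(d) *Given $L$, $t\in(0,1]$ and $\eta>0$, there are $K$ and $\alpha'>0$ such that, if $\alpha\le\alpha'$ and $\lambda\le L$, then $Pr\{T_j\ge c(t\alpha)\mid T_i=x\}\ge1-\eta$ for all $x\ge c(\alpha/K)$.*

(e) *$Pr\{P_i\le\alpha,\ P_j\le\alpha,\ T_iT_j<0\}\le20\alpha/c^2$.*

For a set $I$ of indices, let $A_m^I(t)$ be the average of $Pr\{\max_{j\in J}P_j\le t\}$ over the $m$-element subsets $J$ of $I$. Let $\bar q_I$ be the average of $Pr\{P_j\le\alpha\mid P_i\le\alpha/|I|\}$ over distinct $i,j\in I$. We omit $I$ when it contains all the indices. By Lemma 2.1, $\bar q_I$ is at least the average of the $q_{ij}$ over $I$.

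LEMMA 2.3. *For every $\eta>0$ there is a $\delta>0$ such that $A_3^I(\alpha)\le\eta\alpha\bar q_I$ whenever $\nu>c^2$, $|I|\ge3$ and $\bar q_I\le\delta$.*

Lemmas 2.2 and 2.3 are proved in the Appendix.

**3. Bounds on the size of the stepup test.** For each $i$, fix a set $D_i$ of $k$ indices containing $i$, and put

$$Q(t)=\sum_{i=1}^nPr\Big\{P_i\le a,\ \min_{j\notin D_i}P_j\le t\Big\}.$$

We show that $F\le\alpha$ for large $n$ provided that $Q$ is bounded in terms of $V$. That condition is verified in Sections 4 and 5.

3.1. *Low ranks, high ranks and nearly identical statistics.*

LEMMA 3.1. *Let $0<\theta\le1$ and $r_\theta=(1-\theta/2)n$, and let $I$ be a set of $h\ge\theta n$ indices.*

(i) *$Pr\{N(a)<k,\ k<R\le r_\theta\}\le4Q(2a/\theta)(\log n)/(\theta^2n)$.*

(ii) *If $m\ge2$ and $h\ge4m$, then $Pr\{R>r_\theta\}\le A_m^I(\alpha)+2m4^mk\alpha\bar q_I(\log n)/h$.*

(iii) *If $h\ge3$ and $I\cap D_i=\{i\}$ for all $i\in I$, then $\alpha\bar q_I\le3Q(a/\theta)/\theta$.*

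PROOF. (i) Suppose that $N(a)<k$ and $k<R\le r$. At least $R-k+1$ of the $p$-values lie in $(a,\alpha_R]$, and for every $i$ some $j\notin D_i$ has $P_j\le\alpha_r$. Give each $p$-value in $(\alpha_{s-1},\alpha_s]$, $k<s\le R$, the weight $1/(s-k+1)$. These weights sum to at least one. Taking expectations and using Lemma 2.1,

$$Pr\{N(a)<k,\ k<R\le r\}\le Q(\alpha_r)\sum_{s=k+1}^r\frac{\alpha_s-\alpha_{s-1}}{a(s-k+1)}. \tag{3.1}$$

For $s\le r_\theta$ we have $\alpha_s\le2a/\theta$ and $\alpha_s-\alpha_{s-1}\le4a/(\theta^2n)$. This gives (i).

(ii) If $R=r>r_\theta$, at least $h_r=h-n+r>h/2$ members of $I$ have $p$-values at most $\alpha_r$. Put $w_r=\binom hm/\binom{h_r}m$. Then $w_n=1$ and

$$w_r-w_{r+1}=\frac{mw_r}{h_r+1}\le\frac{2m4^m}{h}.$$

When $R=r$, a fraction at least $1/w_r$ of the $m$-element subsets of $I$ have all their $p$-values at most $\alpha_r$. Telescoping the $w_r$ gives

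$$Pr\{R>r_\theta\}\le A_m^I(\alpha)+\sum_{r_\theta<r<n,\ r\ge k}(w_r-w_{r+1})A_m^I(\alpha_r).$$

In this sum $\alpha_r\ge\alpha/h$, so Lemma 2.1 gives $A_m^I(\alpha_r)\le A_2^I(\alpha_r)\le\alpha_r\bar q_I$. Finally, $\sum_{k\le r<n}\alpha_r\le k\alpha\log n$.

(iii) Put $b=\alpha/h\le a/\theta$, and let $M$ count the $i\in I$ with $P_i\le b$. By Lemma 2.1,

$$Q':=E[M;M\ge2]=\sum_{i\in I}Pr\Big\{P_i\le b,\min_{j\in I\setminus\{i\}}P_j\le b\Big\}\le Q(a/\theta)/\theta.$$

For $j\in I$, the number of $i\in I\setminus\{j\}$ with $P_i\le b$ is at most $(M-1)_+$ plus the indicator that such an $i$ exists. Multiply by $1\{P_j\le\alpha\}$, take expectations and sum over $j$. Another use of Lemma 2.1 gives

$$h(h-1)b\,\bar q_I\le hQ'+(\alpha/b)Q'=2hQ'.$$

Hence $\alpha\bar q_I\le3Q'$. $\square$

Identical $p$-values give $F=\alpha$. Their neighborhood therefore needs an estimate with no additive error.

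LEMMA 3.2. *There is a $\delta_k>0$, depending only on $k$, such that $F\le\alpha$ whenever $\nu>c^2$ and $d\le\delta_k$.*

PROOF. Choose $j,l$ with $d_{jl}=d$. Then

$$F\le\alpha(1-d)+Pr\{R>0,P_j>\alpha\}+Pr\{R>0,P_l>\alpha\}.$$

On either of the last two events $R<n$, and so $\alpha_R\le k\alpha/(k+1)$. Give a $p$-value the weight $1/k$ if it is at most $a$, and the weight $1/s$ if it lies in $(\alpha_{s-1},\alpha_s]$ with $k<s<n$. The weights sum to at least one when $0<R<n$. Splitting the sum over $s$ at $n/2$, we find that their expected total is

$$\alpha+n\sum_{s=k+1}^{n-1}\frac{\alpha_s-\alpha_{s-1}}s\le\alpha+\frac{4k\alpha\log n}n+2\alpha\le5k\alpha.$$

By Lemma 2.2(b), each of the two events has probability at most $5Ck^3\alpha\max_{u,v}\lambda_{uv}^2$. If $d<\kappa/25$, Lemma 2.2(a) gives $\max_{u,v}\lambda_{uv}\le25d/\kappa$. Hence $F\le\alpha(1-d+C'k^3d^2)$ for an absolute constant $C'$. $\square$

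3.2. *Many hypotheses.*

PROPOSITION 3.1. *Given $k$, $\theta\in(0,1]$ and $B$, there is an $n^*$ with the following property. Suppose that $n\ge n^*$ and $\nu>c^2$, that*

$$Q(t)\le B(t/a)V\qquad\text{for all }t\ge a, \tag{3.2}$$

*and that some set $I$ with $|I|\ge\theta n$ has $I\cap D_i=\{i\}$ for all $i\in I$. Then $F\le\alpha$.*

PROOF. Otherwise there is a sequence of such models with $n\to\infty$ and $G>V$. The level, $\nu$ and the correlations may all vary along it. We pass to subsequences freely.

*Step 1: many $p$-values are simultaneously small with probability of order $\alpha$.* By Lemma 3.1(i) and (3.2),

$$Pr\{N(a)<k,\ k<R\le r_\theta\}=o(V). \tag{3.3}$$

Hence $Pr\{R>r_\theta\}\ge(1-o(1))V$. Lemma 3.1(iii) gives $\alpha\bar q_I\le3BV/\theta^2$, and in particular $V>0$.

If $V/\alpha\to0$, then $\bar q_I\to0$. Lemma 3.1(ii) with $m=3$ and Lemma 2.3 then give $Pr\{R>r_\theta\}=o(V)$, which is impossible. We may therefore assume that $V/\alpha\to\omega>0$. Since $r_\theta\ge n/2$, Lemma 3.1(ii), applied to all the indices with $\theta=1$, gives

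$$\liminf A_m(\alpha)/\alpha\ge\omega\qquad\text{for every }m\ge2. \tag{3.4}$$

*Step 2: $Pr\{N(a)\ge1\}=o(\alpha)$.* Put $\gamma=\omega/4$. We first declare certain pairs of indices to be *linked*, in such a way that:

(L1) For each $t\in(0,1]$, $Pr\{P_j>t\alpha\mid P_i\le a\}\to0$ uniformly over linked pairs.

(L2) For some fixed $b\ge2$, any $b$ pairwise unlinked indices eventually have probability at most $\gamma\alpha$ that all their $p$-values are at most $\alpha$.

If $\alpha\to0$, link $i$ and $j$ when $\lambda_{ij}^2\le C/\gamma$. Lemma 2.2(d) gives (L1), and Lemma 2.2(c) gives (L2) with $b=2$.

Suppose instead that $\alpha\to\alpha_\infty>0$. If $\nu$ is bounded, link all pairs, so that (L2) is vacuous, and put $\rho_0=1/2$. If $\nu\to\infty$, choose $b\ge2$ with $2^{-b}<\gamma\alpha_\infty$. The law of $b$ statistics tends to that of independent normals as their correlations tend to zero and $\nu\to\infty$. Thus (L2) holds if we link the pairs with $|\rho_{ij}|\ge\rho_0$, for a small enough $\rho_0>0$.

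To check (L1) in these two cases, note that $c(t\alpha)$ is bounded by some $B'$, while $x\ge c(a)\to\infty$. By (2.3), $T_j=\rho_{ij}x+wt_{\nu+1}$ with $w=(1-\rho_{ij}^2)^{1/2}s(x)$. If $w\ge\sqrt x$, then $Pr\{|T_j|\le B'\}\le B'/\sqrt x$. If $w<\sqrt x$ and $\rho_{ij}\ge\rho_0$, this probability is at most $Pr\{|t_{\nu+1}|\ge(\rho_0x-B')/\sqrt x\}$. The only other linked pairs have $\rho_{ij}<1/2$ and bounded $\nu$, and for them $w\ge\sqrt x$ eventually. This proves (L1).

Now fix $\eta\in(0,1)$ and put $\beta=\eta^b/b^2$. Call an index *poor* if it has fewer than $\beta n$ links. We claim that eventually at most $\eta n$ indices are poor.

Suppose not. Then $b$ independent uniform indices are all poor and pairwise unlinked with probability at least $\eta^b-\binom b2\beta\ge\eta^b/2$. Take enough independent blocks of $b$ indices, with $m$ indices in all, that some block has this property with probability at least $1-\gamma$. Repetitions among the $m$ indices have probability $o(1)$. By (L2), $A_m(\alpha)\le(2\gamma+o(1))\alpha$, contrary to (3.4).

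Let $E=\{N(t\alpha)\ge\beta n/2\}$, so that $Pr(E)\le2t\alpha/\beta$. If $i$ is not poor and $E$ fails, more than half of the indices linked to $i$ have $p$-values above $t\alpha$. By (L1) and Markov's inequality, $Pr\{E^c\mid P_i\le a\}\to0$ uniformly over such $i$. Therefore

$$Pr\{N(a)\ge1\}\le Pr(E)+\sum_iPr\{P_i\le a,\ E^c\}\le\alpha\{2t/\beta+k\eta+o(1)\}.$$

Let $t\to0$ and then $\eta\to0$.

*Step 3: the high ranks do not use all of $\alpha$.* By (3.3) and Step 2, $F\le Pr\{R>n/2\}+o(\alpha)$. For fixed $m$, Markov's inequality gives

$$Pr\{n/2<R\le n-m\}\le Pr\{N(k\alpha/m)>n/2\}\le2k\alpha/m.$$

Lemma 3.2 shows that $d>\delta_k$. By the triangle inequality, some $l$ has $n^{-1}\sum_id_{il}\ge\delta_k/2$. If $R<n$, then $R$ of the $p$-values are at most $\alpha_{n-1}=k\alpha/(k+1)$. If $R=n$, all of them, including $P_l$, are at most $\alpha$. By Lemma 2.1,

$$
\begin{aligned}
Pr\{R>n-m\}&\le\frac1{n-m}\sum_i\big[\alpha_{n-1}+Pr\{\alpha_{n-1}<P_i\le\alpha,\ P_l\le\alpha\}\big]\\
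&\le\frac\alpha{n-m}\sum_i\frac{k+q_{il}}{k+1}\le\frac{n\alpha}{n-m}\Big(1-\frac{\delta_k}{2(k+1)}\Big).
\end{aligned}
$$

Taking $m$ large gives $\limsup F/\alpha<1$, a contradiction. $\square$

**4. Hochberg's procedure.** In this section $k=1$ and $D_i=\{i\}$.

THEOREM 4.1. *There are absolute constants $\alpha^*>0$ and $n^*$ with the following property. For every $1\le\nu\le\infty$, every correlation matrix and every $\alpha\le1/2$, Hochberg's procedure has FWER at most $\alpha$ if either $\alpha\le\alpha^*$ or $n_0\ge n^*$. In particular, for $\alpha\le\alpha^*$ it controls the FWER strongly, whatever the number of hypotheses.*

The proof needs one more bound, which is useful for fixed $n$. Let $W$ be the event that some pair with $|\rho_{ij}|>c^2/\nu$ has $P_i\le\alpha$, $P_j\le\alpha$ and $\rho_{ij}T_iT_j<0$.

Fix $i$ and the vector $\tau$ in (2.3). For $p\le\alpha$, compute the statistics from (2.3) with $x=c(p)$. Replace $P_j$ by one if $\rho_{ij}>c^2/\nu$ and $T_j<0$. Let $R_i(p)$ be the value of $R$ for the resulting $p$-values. With $\alpha_0=0$, define

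$$\mathcal J_i=\{p\in(0,\alpha]:p\le\alpha_{R_i(p)}\},\qquad Y_i=\frac n\alpha\int_{\mathcal J_i}\frac{dp}{R_i(p)}.$$

LEMMA 4.1. *The function $R_i$ is nonincreasing. If $r$ is its minimum on $\mathcal J_i$, then $\mathcal J_i\subseteq(0,\alpha_r]$ and $Y_i\le n/\{r(n-r+1)\}\le1$. Moreover,*

$$F\le Pr(W)+\frac\alpha n\sum_{i=1}^nEY_i.$$

PROOF. Let $x>c$. By (2.4), $T_j$ is nondecreasing in $x$ while $T_j\ge c$. If $\rho_{ij}\le c^2/\nu$, it is also nonincreasing while $T_j\le-c$. A modified $p$-value that is at most $\alpha$ therefore cannot increase as $p$ decreases. So $R_i$ is nonincreasing, and $\mathcal J_i$ is an interval containing $(0,a]$ on whose right end $R_i$ equals $r$. This gives $\mathcal J_i\subseteq(0,\alpha_r]$ and the bound on $Y_i$.

Outside $W$ we have $R=R_i(P_i)$ whenever $P_i\le\alpha$. Now take expectations in the identity $1\{R>0\}=\sum_i1\{P_i\le\alpha_R\}/\max(R,1)$, separately on $W$ and its complement. $\square$

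PROOF OF THEOREM 4.1. If $\nu\le c^2$, then $W$ is empty and Lemma 4.1 gives $F\le\alpha$. Assume that $\nu>c^2$.

By (2.2), $Q(a)=E[N(a);N(a)\ge2]\le2V$. For $t\ge a$, Lemma 2.1 gives

$$Q(t)-Q(a)=Pr\{N(a)=1,N(t)\ge2\}\le\sum_jPr\Big\{a<P_j\le t,\ \min_{i\ne j}P_i\le a\Big\}\le(t/a-1)Q(a).$$

Thus (3.2) holds with $B=2$, and Proposition 3.1 with $\theta=1$ provides $n^*$.

It remains to find a cutoff for the level for each fixed $n<n^*$. The case $n=1$ is trivial. For $n=2$, Lemma 2.1 gives, at every level,

$$F=\alpha q_{12}+\alpha\,Pr\{P_2>\alpha\mid P_1\le\alpha/2\}\le\alpha.$$

Fix $n\ge3$ and suppose that $G>V$ along a sequence with $\alpha\to0$. Then $c\to\infty$, and $d>\delta_1$ by Lemma 3.2.

Suppose first that $V/\alpha\to0$. By (3.1) with $r=2$,

$$Pr\{N(a)=0,R=2\}\le\frac{Q(\alpha_2)}{2(n-1)}\le\frac{nV}{(n-1)^2}\le\frac34V.$$

Lemma 3.1(iii) gives $\alpha\bar q\le6V$. By Lemma 2.3, $Pr\{R\ge3\}\le\binom n3A_3(\alpha)=o(V)$. Hence $G\le V$ eventually, a contradiction.

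We may therefore assume that $V/\alpha$ is bounded away from zero. Since $V\le\alpha\sum_{i<j}q_{ij}$, Lemma 2.2(c) provides distinct $i,j$ with $\lambda_{ij}$ bounded. Put $\delta=\delta_1/4$. By the triangle inequality, some $l$ has $d_{il}\ge2\delta$.

The function $p\mapsto Pr\{P_l>\alpha\mid P_i=p\}$ is nondecreasing and has average $d_{il}$ on $(0,\alpha)$. Its value at $(1-\delta)\alpha$ is therefore at least $\delta$, and so

$$Pr\{R_i((1-\delta)\alpha)<n\}\ge\delta.$$

Lemma 2.2(d), applied to $i,j$ with $t=1/n$, gives a fixed $K\ge n$ such that eventually

$$Pr\{R_i(\alpha/K)\ge2\}\ge1-\delta/2.$$

Both events occur with probability at least $\delta/2$. When they do, Lemma 4.1 and the definition of $Y_i$ give

$$Y_i\le\begin{cases}1-\delta,&r=n,\\ 3/4,&1<r<n,\\ 1-n/(2K),&r=1.\end{cases}$$

Thus $EY_i$ is bounded away from one. By Lemma 2.2(e), $Pr(W)\le10n^2\alpha/c^2=o(\alpha)$. Lemma 4.1 now gives $F<\alpha$ eventually, again a contradiction. $\square$

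**5. Generalized Hochberg's procedure.** We now take $\nu=\infty$ and $k\ge2$.

THEOREM 5.1. *For each $k$ there are constants $\alpha_k^*>0$ and $n_k^*$ with the following property. For two-sided normal tests with any correlation matrix and any $\alpha\le1/2$, the stepup procedure with critical values* (1.1) *has $k$-FWER at most $\alpha$ if either $\alpha\le\alpha_k^*$ or $n_0\ge n_k^*$.*

The new difficulty is that $V$ is small when the $p$-values fall below $a$ in groups of exactly $k$. We show that such groups must consist essentially of nearest neighbors. Let $D_i$ consist of $i$ and $k-1$ other indices with the largest $|\rho_{ij}|$. Put $E_i=\{\min_{j\notin D_i}P_j\le a\}$. Below, $C_k$ denotes a constant depending only on $k$, whose value may change.

LEMMA 5.1. *If $a$ is small enough, depending only on $k$, then for every $i$,*

$$v:=Pr\{E_i\mid P_i\le a\}\le C_k\,u,\qquad u:=Pr\{N(a)\ne k\mid P_i\le a\}.$$

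PROOF. In this proof we use Section 2.2 at level $a$, so that $c=c(a)$. Let $\lambda=\lambda_{ij}$ be the largest of the $\lambda_{il}$ with $l\in D_i$.

*Case 1: $v\le\kappa/2$.* If $P_j>a$ and $E_i$ fails, then $N(a)<k$. Given that $P_i$ lies in the interval of Lemma 2.2(a), $E_i$ has probability at most $v$, by Lemma 2.1. Hence $u\ge\kappa\min(\lambda,1)/50$.

Plackett's formula [13] states that the derivative of $Pr\{Z_i\ge c,Z_l\ge c\}$ in $\rho=\rho_{il}$ is $e^{-c^2/(1+\rho)}/\{2\pi(1-\rho^2)^{1/2}\}$. Integrating it from $\rho_{il}$ to one gives

$$Pr\{P_l>a\mid P_i\le a\}\le\frac{e^{-c^2/2}\arccos\rho_{il}}{\pi a}\le C'\lambda_{il},$$

with an absolute constant $C'$. If $E_i$ occurs and every $p$-value in $D_i$ is at most $a$, then $N(a)>k$. Thus $v\le u+C_k\min(\lambda,1)\le C_ku$.

In the other two cases it suffices to bound $u$ below by a positive constant.

*Case 2: $v>\kappa/2$ and $\lambda\le30$.* By Lemma 2.2(d), there is a $K=K(k)\ge1$ such that, given $P_i\le a/K$, all the $p$-values in $D_i$ are at most $a$ with probability at least $1-\kappa/4$. Under the same condition $E_i$ has probability at least $v$. Hence $u\ge\kappa/(4K)$.

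*Case 3: $\lambda>30$.* Let $J=\{l:\lambda_{il}>30\}$. At most $k-1$ indices lie outside $J$. Condition on $Z_i=x\in[c,c+1/c]$, a range that has probability at least $1-e^{-1/5}$ given $Z_i\ge c$. For $l\in J$, put

$$b_l=c-\rho_{il}x\ge(\lambda_{il}^2/2-1)/c>0.$$

By (2.3),

$$\{\tau_l\ge b_l\}\subseteq\{P_l\le a\}\subseteq\{|\tau_l|\ge b_l\}, \tag{5.1}$$

and Chebyshev's inequality bounds the probability of the last event by $1/8$.

Say that a group of indices is *hit* if one of its $p$-values is at most $a$. Adding indices one at a time, partition $J$ into groups that are hit with probability between $1/8$ and $1/4$, except for a possible last group with smaller probability.

Suppose that there are at least $16k$ groups of the first kind. Among $16k$ of them the expected number hit is at least $2k$. So more than $k$ are hit with probability at least $1/16$, and then $N(a)>k$.

Otherwise there are at most $16k$ groups in all. By (5.1) and the symmetry of $\tau$, each group has $|\tau_l|<b_l$ for all its members with probability at least $1/2$. The Gaussian correlation inequality [15] states that symmetric convex sets are nonnegatively correlated under any centered normal law. Thus no group is hit with probability at least $2^{-16k}$, and then $N(a)<k$.

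In either case $u\ge(1-e^{-1/5})2^{-16k}$. $\square$

PROOF OF THEOREM 5.1. The $k$-FWER is zero if $n_0<k$. For large $n$, the number $a\le k/(2n)$ is small. Summing Lemma 5.1 over $i$ and using (2.2) gives $Q(a)\le C_kV$. With $\mathcal E=\bigcup_i(\{P_i\le a\}\cap E_i)$, it follows that

$$E[N(a);\mathcal E]\le E[N(a);N(a)\ne k]+kQ(a)\le C_kV.$$

Let $t\ge a$. If $P_i\le a$ and some $l\notin D_i$ has $P_l\le t$, then one of the following occurs:

1. $E_i$ holds.
2. Such an $l$ has $i\in D_l$.
3. $E_i$ fails, and such an $l$ has $i\notin D_l$ and $P_l>a$.

The first possibility contributes at most $Q(a)$ to $Q(t)$. By Lemma 2.1, the second contributes at most

$$\frac ta\sum_l\ \sum_{i\in D_l:\ l\notin D_i}Pr\{P_i\le a,P_l\le a\}\le\frac ta\,k\,E[N(a);\mathcal E].$$

In the third, $N(a)\le k$, so it occurs for at most $k$ indices $i$ at once. It contributes at most

$$k\sum_lPr\{a<P_l\le t,\ E_l\}\le k(t/a)Q(a).$$

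This proves (3.2) with $B=C_k$.

Join $i$ to each other member of $D_i$. The resulting graph has at most $(k-1)n$ edges, so by Turán's theorem it has an independent set $I$ of size at least $n/(2k-1)$. Proposition 3.1 now provides $n_k^*$.

For $n<n_k^*$ we use Theorem 2.1 of Zhang [23]. It states that for each $n\ge2$ there is an $a_n>0$ such that

$$Pr\{P_{j:n}\le j\alpha/n\text{ for some }j\}\le\alpha$$

for two-sided normal tests, every correlation matrix and all $\alpha\le a_n$. The critical values (1.1) satisfy $\alpha_j\le j\alpha/n$. Take $\alpha_k^*$ to be the least of these finitely many $a_n$. $\square$

**6. Concluding remarks.** Theorem 4.1 does not rely on Simes' inequality, and it applies to any family of two-sided $t$ tests of linear contrasts in a normal linear model. At the level $0.05$ it gives FWER control when $n_0\ge n^*$. Its proof also covers $n_0\le2$, and [23] covers $n_0=3$ for normal tests. Only finitely many values of $n_0$ thus remain unresolved, but we have no numerical bound on $n^*$. Our argument uses the gap between Hochberg's and Simes' critical values at the intermediate ranks, so it does not extend to Simes' test.

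We have used the marginal critical values (1.1) and not those of [18], which come from the null distribution $G_k$ of the maximum of $k$ of the $p$-values. When this distribution depends on the subset, Section 6 of [18] proposes replacing $G_k$ by its average over subsets and raises the problem of proving that this is valid under MTP$_2$. In that generality it is not.

To see this, take $n=4$, $k=2$ and two independent pairs of one-sided normal tests, with correlation $\rho\in[0,1)$ within each pair. The $p$-values are MTP$_2$. As $\rho\to1$ they become $(U,U,U',U')$, with $U$ and $U'$ independent uniforms, and the averaged distribution function becomes $(u+2u^2)/3$. For both the generalized Simes and the generalized Hochberg constants of [18], this function equals $\alpha/6$ at the second critical value $u_2$ and $\alpha$ at the fourth, $u_4$. At $\alpha=0.05$ we get $u_2=0.02386$ and $u_4=0.12081$, and the limiting 2-FWER is

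$$1-(1-u_2)^2+(u_4-u_2)^2=0.0566.$$

Both averaged procedures therefore exceed their level for $\rho$ close to one.

## APPENDIX

**A.1. Proof of Lemma 2.2.** Let $\psi=-\Psi'$. The derivative of $(\nu+x^2)\psi(x)/(\nu x)$ is $-(1+x^{-2})\psi(x)$, so $\psi(x)/\Psi(x)\ge\nu x/(\nu+x^2)$. Also $-(\log\psi)'(x)\le2x$, so

$$\Psi(x)/\psi(x)\ge\int_0^{1/(x+1)}e^{-2xy-y^2}\,dy\ge e^{-2}/(x+1).$$

Since $\nu>c^2\ge4/9$, we have $c/5\le\psi/\Psi\le40c$ on $[c,2c]$. Hence

$$e^{-40u}\le\Psi(c+u/c)/\alpha\le e^{-u/5},\qquad0\le u\le c^2. \tag{A.1}$$

The Chernoff bound $Pr\{\chi_m^2\le my\}\le(ey)^{m/2}$ gives $Pr\{|t_m|\ge w\}\le3/w^2$ for $m\ge2$. Write $\rho=\rho_{ij}$ and $\sigma=\lambda/c$. For $x\in[c,2c]$ we have $1/2\le s(x)^2\le5$, and so

$$0\le x-\rho x\le2\lambda^2/c,\qquad Pr\{|T_j-\rho x|\ge w/c\mid T_i=x\}\le15\lambda^2/w^2. \tag{A.2}$$

(a) Let $\lambda>0$, $u=(4/9)\min(\lambda,1)$ and $x\in[c,c+u/c]$. By (A.1), the corresponding interval of $p$ has the stated length. In (2.3), the event $|T_j|<c$ says that a $t_{\nu+1}$ variable lies in a certain interval. That interval has length $2c/(\sigma s(x))>1/2$, its lower end is negative, and its upper end is at least $-(x-c)/(\sigma s(x))\ge-\sqrt2$. It therefore contains an interval of length $1/2$ inside $[-2,2]$. There the $t_{\nu+1}$ densities are uniformly bounded below.

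(b) Put $u=1/(80k)$. By (A.1), $\Psi(c+u/c)\ge k\alpha/(k+1)$. By Lemma 2.1 it suffices to consider $x=c+u/c$. If $\lambda^2\le u/4$, then (A.2) bounds the probability by $60\lambda^2/u^2$. Otherwise the claim is trivial for $C\ge320$.

(c) Put $u=\lambda^2/4$. For $c\le x\le c+u/c$ we have $c-\rho x\ge\lambda^2/(4c)$. Thus (A.1) and (A.2) give

$$q_{ij}\le e^{-\lambda^2/20}+240/\lambda^2\le260/\lambda^2.$$

Now let $\lambda\le L$. If $c^2<2L^2$, then $q_{ij}\ge\alpha\ge2\bar\Phi(\sqrt2L)$. Otherwise $\rho x\ge c$ at $x=c+2L^2/c$, and Lemma 2.1 and (A.1) give $q_{ij}\ge e^{-80L^2}/2$.

(d) Put $v=5\log(1/t)$, $w=L(15/\eta)^{1/2}$, $u=v+2L^2+w$ and $K=e^{40u}$. Take $\alpha'$ so small that $c^2\ge u$. By (A.1), $c(t\alpha)\le c+v/c$ and $c(\alpha/K)\ge c+u/c$. The claim holds at $x=c+u/c$ by (A.2), and for larger $x$ by (2.4).

(e) For $x\in[c,2c]$, (A.2) gives $Pr\{T_j\le-c\mid T_i=x\}\le15/c^2$. Also $\Psi(2c)/\alpha\le e^{-c^2/5}\le5/c^2$. $\square$

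**A.2. Proof of Lemma 2.3.** Fix three indices. Let $\pi$ be the probability that all three $p$-values are at most $\alpha$, and let $q^+$ and $q^-$ be the largest and smallest of their three $q_{ij}$. We first show that, given $\eta>0$, we have $\pi\le\eta\alpha q^+$ whenever $q^+$ is small enough.

If $q^+<\kappa_L$, all three $\lambda_{ij}$ exceed $L$. Let $\rho$ be the largest of the three absolute correlations and put $r=(1-\rho)^{1/2}$, so that $cr\ge L/\sqrt2$. Condition on $S$, and put

$$b=cS,\qquad X=\bar\Phi\{(b-\sqrt\rho\,\xi)/r\},$$

with $\xi$ standard normal. Slepian's inequality [21] states that orthant probabilities of a standard normal vector increase with its correlations. Each of the eight sign patterns therefore contributes at most $EX^3$ to the conditional probability of the triple event. The pair with absolute correlation $\rho$ has conditional joint probability at least $EX^2$.

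Let $z>0$ and suppose that $rb\ge z+1$. For $\rho>0$, the bound $\bar\Phi(y+y')\le e^{-yy'}\bar\Phi(y)$, valid for $y,y'\ge0$, gives

$$Pr\{X>\bar\Phi(z)\}\le e^{z+1-rb}Pr\{X>\bar\Phi(z+1)\}\le e^{z+1-rb}EX^2/\bar\Phi(z+1)^2.$$

For $\rho=0$ the left side is zero. Hence

$$EX^3\le\{\bar\Phi(z)+e^{z+1-rb}/\bar\Phi(z+1)^2\}\,EX^2.$$

Choosing first $z$ and then $L$ large makes the factor in braces at most $\eta/16$ on $\{S\ge e^{-4}\}$.

Take $L\ge2$, so that $c\ge2$ and $\alpha\ge e^{-c^2}$. The Chernoff bound and $\nu>c^2$ give

$$Pr\{S<e^{-4}\}\le e^{-7c^2/2}\le e^{-L^2}\alpha^2\le e^{-L^2}\alpha q^+.$$

For large $L$ we conclude that $\pi\le\eta\alpha q^+$ whenever $q^+<\kappa_L$.

Put $\delta'=\eta\kappa_L$. If $q^+\ge\kappa_L$ and $q^-<\delta'$, then $\pi\le\alpha q^-\le\eta\alpha q^+$ as well. In all cases, therefore,

$$\pi\le\eta\alpha q^++\alpha1\{q^-\ge\delta'\}.$$

The graph on $I$ whose edges are the pairs with $q_{ij}\ge\delta'$ has edge density at most $\bar q_I/\delta'$. Its adjacency matrix $M$ satisfies $\operatorname{tr}M^3\le(\operatorname{tr}M^2)^{3/2}$, so its triangle density is at most $3(\bar q_I/\delta')^{3/2}$. Averaging over triples gives

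$$A_3^I(\alpha)\le\alpha\{3\eta\bar q_I+3(\bar q_I/\delta')^{3/2}\}.$$

Since $\eta$ is arbitrary, the lemma follows. $\square$
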